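\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{center}
{\Large \bf Fluxes of Atmospheric Leptons at All Zenith Angles,\\ with Error Bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The production spectra of atmospheric muons and neutrinos are obtained from a recursion in the number of collisions, with no fit and no interpolation between low and high energies. The $\cos\theta\rightarrow\cos\theta^*$ correction, parameterized in Chirkin (2004), is replaced with a sequence of decay probabilities fixed by the density profile. The deviation from the exact solution of the cascade equations is bounded from both sides for any primary spectrum and any hadron production spectra. For power-law primaries, scaling, and conventional interaction lengths, it is proved to be below 1\% at all energies and zenith angles in a spherical isothermal atmosphere, and below 3.2\% in the spherical US standard atmosphere.
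\end{abstract}

\section{Introduction}
\label{intro}

Analytic work on muons and neutrinos from meson decay usually starts from \cite{gaisser,lipari}
\begin{equation}
\label{standard}
\frac{dN}{dE}=\frac{N_0(E)}{1-Z_{NN}}\sum_{M=\pi,K}\frac{A_M}{1+B_ME\cos\theta^*/\epsilon_M}.
\end{equation}
Here $N_0\propto E^{-\gamma}$ is the primary nucleon spectrum, $Z_{ij}=\int x^{\gamma-1}dn_{ij}(x)$ are moments of the production spectra, $\epsilon_\pi=115$ GeV, and $\epsilon_K=850$ GeV. The angle $\theta^*$ accounts for the curvature of the Earth \cite{volkova}. In \cite{chirkin} it was given a five-parameter form, and the normalization and index of Equation \ref{standard} were fitted to a simulation between 600 GeV and 60 TeV. That form of $\cos\theta^*$ is still in use \cite{guan,verpoest}.

Equation \ref{standard} joins two asymptotic solutions by an interpolation whose error is not controlled. Its modern version, with energy-dependent $Z_{ij}$ \cite{tig}, differs from the numerical solver MCEq \cite{mceq} by 5--20\%. The interpolation and the omitted channels are named in \cite{precision} as its two main limitations. The series of \cite{gaisser01} avoids the interpolation, but assumes a flat isothermal atmosphere and ignores the energy lost by a regenerated meson. Curvature, regeneration, and decay are treated together by numerical integration or iteration in depth \cite{mceq,kochanov}.

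In this work all three are included in one explicit formula, Equation \ref{main}, whose error is bounded by Equations \ref{bound} and \ref{bound0}. No earlier analytic flux formula appears to have such a bound at all zenith angles. The closest earlier work, besides \cite{gaisser01}, is the method of successive generations \cite{zr}, to which the formula reduces for a flat isothermal atmosphere and equal interaction lengths. Unequal lengths are handled by the standard device of fictitious collisions \cite{jensen}. The new parts are the extension to a curved, non-isothermal atmosphere and the bounds.

The physical assumptions are the following. The cascade is one-dimensional, and nuclei are superpositions of nucleons. Short-lived hadrons are included in the production spectra, and hadrons from decays of long-lived kaons are dropped. The depth integral is extended to infinity, with $\ln\rho$ continued linearly in distance below the ground. Equation \ref{standard} makes the corresponding approximations. All numbers below are evaluations of the formulae shown; no simulation was used.

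\section{The $\cos\theta\rightarrow P_n$ correction}
\label{corr}

Let the slant depth $X$ be measured in units of a length $L$, the distance $s$ along the line of sight in units of $H=6.4$ km, and the density in units of $L/H$, so that $dX=\rho\,ds$. A hadron of type $i$ decays at the rate $a=\epsilon_i/E$ per unit distance, with $a=0$ for nucleons. The cascade equations can be written as
\begin{equation}
\label{cascade}
\frac{\partial\Phi}{\partial X}=-\Phi+B\Phi-\frac{a}{\rho}\Phi+e^{-X}q,\qquad \Phi(0)=0,
\end{equation}
$$(B\Phi)_i(E)=\left(1-\frac{L}{\lambda_i(E)}\right)\Phi_i(E)+\sum_j\int\limits_E^\infty\frac{L}{\lambda_j(E')}\frac{dn_{ji}(E',E)}{dE}\,\Phi_j(E')\,dE'.$$
The length $L$ is taken no larger than any interaction length $\lambda_i$, so that $B$ is non-negative. For an arbitrary primary spectrum $N_0$, the full hadron flux is $e^{-X}N_0+\Phi$ and $q=BN_0$. The quantity of interest is the spectrum of decaying mesons, $D=\int_0^\infty(a/\rho)\Phi\,dX$. The lepton spectra are convolutions of $D$ with the decay distributions.

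Let $\ell(X,X')=\int_X^{X'}dX''/\rho$ be the distance between two depths, and $\ell_k=\ell(X_k,X_{k+1})$. Iterating Equation \ref{cascade} in $B$ gives the series of non-negative terms
$$\Phi(X)=e^{-X}\sum_{n\ge1}\ \int\limits_{0<X_1<\dots<X_n<X}e^{-a\ell(X_n,X)}Be^{-a\ell_{n-1}}\cdots Be^{-a\ell_1}q\ dX_1\cdots dX_n.$$
Integration by parts shows that
$$\int\limits_{X_n}^\infty\frac{a}{\rho}\,e^{-X-a\ell(X_n,X)}dX=\int\limits_{X_n}^\infty e^{-X_{n+1}}\left(1-e^{-a\ell_n}\right)dX_{n+1}.$$
The factor $e^{-X_{n+1}}$ is the joint density of the first $n+1$ points of a Poisson process of unit rate. Averaging over this process, one has exactly
\begin{equation}
\label{exact}
D=\sum_{n\ge1}\av{\left(1-e^{-a\ell_n}\right)Be^{-a\ell_{n-1}}\cdots Be^{-a\ell_1}}q.
\end{equation}

Each $X_n$ has the gamma distribution $\Gamma_n$, with density $X^{n-1}e^{-X}/\Gamma(n)$. In the variables $X=X_{n+1}$ and $u_k=\ln(X_{k+1}/X_k)$ the Jacobian is $X_1\cdots X_n=X^n\exp(-\sum ku_k)$, and the joint density becomes
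\begin{equation}
\label{renyi}
\frac{X^ne^{-X}}{n!}\prod_{k=1}^nke^{-ku_k}.
\end{equation}
Thus $X_{n+1},u_1,\dots,u_n$ are independent, a known property of order statistics \cite{renyi}. With the effective secant $\sigma=X/\rho$,
\begin{equation}
\label{gap}
\ell_n=\int\limits_0^{u_n}\sigma(X_{n+1}e^{-w})\,dw.
\end{equation}

The probability to survive the $n$th flight without decay is
\begin{equation}
\label{sn}
S_n(a,\theta)=\av{e^{-a\ell_n}}=\int\limits_0^\infty\frac{X^{n-1}dX}{(n-1)!}\int\limits_X^\infty e^{-X'-a\ell(X,X')}dX',\qquad P_n=1-S_n.
\end{equation}
For a given $L$ these functions depend only on the density profile. Like $\cos\theta^*$, they can be tabulated once and used with any hadronic model. Averaging each flight in Equation \ref{exact} separately gives the flux formula of this work:
\begin{equation}
\label{main}
\boxed{\,D^*=\sum_{n\ge1}P_nq_n,\qquad q_1=q,\qquad q_{n+1}=BS_nq_n.\,}
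\end{equation}

In a flat isothermal atmosphere $\sigma=1/\cos\theta$, and the flights are independent by Equations \ref{renyi} and \ref{gap}. Then $D^*=D$, and
\begin{equation}
\label{flat}
P_n=\frac{1}{1+nE\cos\theta/\epsilon_i}.
\end{equation}
In any other atmosphere, the only error in $D^*$ comes from the correlation between flights. It is governed by
$$\delta=\frac{d\ln\sigma}{d\ln X}=\frac{d\sigma}{ds}=1-\sigma\frac{d\ln\rho}{ds}.$$
Below the ground $d\delta/ds=-\delta\,d\ln\rho/ds$, so $|\delta|$ does not grow there. The bounds on $\delta$ given below therefore need only be checked above the ground.

\section{Closed form for a spherical isothermal atmosphere}
\label{sphere}

Let $R=6371$ km and $\omega=H/R\approx1.005\cdot10^{-3}$. At a distance $\ell$ up the line of sight from a given point, let $\Delta h(\ell)$ be the gain in altitude and $\chi(\ell)=d\Delta h/d\ell$ the cosine of the local zenith angle. For a straight line $0\le d\chi/d\ell\le\omega$. Since $\sigma=\int_0^\infty e^{-\Delta h}d\ell$ and $\int_0^\infty\chi e^{-\Delta h}d\ell=1$,
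\begin{equation}
\label{dsig}
0\le\delta=\int\limits_0^\infty[\chi(\ell)-\chi(0)]e^{-\Delta h}d\ell\le\omega\int\limits_0^\infty\!\!\int\limits_0^\infty e^{-\Delta h(\ell+\ell')}d\ell\,d\ell'\le\omega\sigma^2.
\end{equation}
The last step uses $\Delta h(\ell+\ell')\ge\Delta h(\ell)+\Delta h(\ell')$, which follows from convexity.

By Equations \ref{renyi} and \ref{gap}, the probability that $\ell_n>\ell$ is
$$F_n(\ell)=\av{\exp\left(-n\int_0^\ell d\ell'/\sigma\right)},$$
with the integral taken upward from $X_{n+1}$. Define one effective cosine for each collision,
$$\cos\theta_n^*=\av{1/\sigma(X_{n+1})}.$$
Then $-(\ln F_n)'=n\cos\theta_n^*$ at $\ell=0$. With averages weighted by the exponential in $F_n$, Equation \ref{dsig} gives
$$-(\ln F_n)''=n\av{\delta/\sigma^2}-n^2\,{\rm Var}(1/\sigma)\le n\omega.$$
Therefore $J(\ell)=F_n(\ell)\exp(n\ell\cos\theta_n^*+n\omega\ell^2/2)$ starts at 1 and does not decrease.

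Now $P_n=a\int_0^\infty e^{-a\ell}F_n\,d\ell$. Replacing $J$ with 1 gives
\begin{equation}
\label{closed}
P_n^0=a\sqrt{\frac{\pi}{2n\omega}}\ e^{\xi^2}{\rm erfc}\,\xi,\qquad\xi=\frac{a+n\cos\theta_n^*}{\sqrt{2n\omega}}.
\end{equation}
The ratio $P_n/P_n^0$ is a weighted mean of $J$. Its derivative in $a$ is minus the covariance of $J$ and $\ell$, so it is largest at $a\rightarrow0$. At every energy,
\begin{equation}
\label{closedbound}
P_n^0\le P_n\le(1+\zeta_n)P_n^0,\qquad 1+\zeta_n=\frac{\av{\ell_n}}{(P_n^0/a)_{a=0}}.
\end{equation}
Since $D^*$ increases with each $P_n$ and each $S_n$, these inequalities also enclose $D^*$. The function $e^{\xi^2}{\rm erfc}\,\xi$ appears in earlier work as an energy-independent effective secant \cite{kbs}. Here the energy enters its argument.

The constants can be estimated by expanding in $\omega/\cos^2\theta_n^*$. One has $\sigma^{-2}\approx\chi^2+2\omega(1-\chi^2)$ and $\chi^2\approx\cos^2\theta+2(h/R)\sin^2\theta$ at altitude $h$. The mean and variance of $\ln X_{n+1}$ are $\psi(n+1)$ and $\psi'(n+1)$, where $\psi$ is the digamma function. For $\rho=\rho_0e^{-h/H}$ this gives
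$$\cos^2\theta_n^*\approx\cos^2\theta+2\omega\sin^2\theta\left[1+\ln\frac{\rho_0}{\cos\theta_n^*}-\psi(n+1)\right],$$
$$\zeta_n\approx\frac{\omega^2}{\cos^4\theta_n^*}\left[\frac1n+\psi'(n+1)\right]+O(\omega).$$
With $L=120$ g/cm$^2$ and the stratospheric profile of \cite{tig}, $\rho_0=1300/120$. At the horizon $\cos\theta_1^*\approx0.10$ and $\zeta_1\approx1.5\%$. These are leading-order estimates and are not used in the bounds of Section \ref{unc}.

\section{The muon energy spectrum}
\label{muon}

For power-law primaries and scaling, the nucleon flux is $N_0e^{-X}$ if $L$ is the attenuation length $\Lambda_N$, where $\Lambda_i=\lambda_i/(1-Z_{ii})$. With the channels of Equation \ref{standard}, Equation \ref{cascade} then holds for each meson separately, with $q=Z_{NM}N_0/(1-Z_{NN})$. Only $\lambda_M\ge\Lambda_N$ is required. For any function $v(a)$,
$$B(qv)=q\int v(ax)\,d\nu(x),\qquad d\nu=\left(1-\frac{\Lambda_N}{\lambda_M}\right)\delta_{\rm D}(x-1)\,dx+\frac{\Lambda_N}{\lambda_M}x^{\gamma-1}dn_{MM},$$
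where $\delta_{\rm D}$ is the Dirac function. The total weight of $\nu$ is $b=1-\Lambda_N/\Lambda_M$, so $Bq=bq$. The values $\Lambda_N,\Lambda_\pi,\Lambda_K=120$, 160, 180 g/cm$^2$ \cite{gaisser01} give $b_\pi=1/4$ and $b_K=1/3$.

With $y=E_\mu/E_M$, Equation \ref{main} gives the replacement for Equation \ref{standard}:
\begin{equation}
\label{flux}
\frac{dN}{dE}=\frac{N_0(E)}{1-Z_{NN}}\sum_MZ_{NM}\int y^{\gamma-1}g_M\!\left(\frac{y\epsilon_M}{E}\right)dn_{M\mu}(y),
\end{equation}
\begin{align*}
g(a)={}&P_1(a)+P_2(a)\int S_1(ax)\,d\nu(x)\\
&+P_3(a)\iint S_2(ax)S_1(axx')\,d\nu(x)\,d\nu(x')+\dots
\end{align*}

In a flat isothermal atmosphere this expression is exact, so it can be used to test the earlier formulae. Regard $g$ as a function of $z=a/\cos\theta$. The interpolation behind Equation \ref{standard} is
$$g_I=\frac{\beta z}{1+\beta z},\qquad\beta=-\frac{\ln(1-b)}{b}.$$
If all of $\nu$ is placed at $x=1$, the terms of $g$ are beta integrals, and
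$$g=z\int\limits_0^1\frac{t^z\,dt}{1-b+bt}=\frac{1}{1-b}\sum_{n\ge1}\left(\frac{-b}{1-b}\right)^{n-1}\frac{z}{z+n},$$
which is the series of \cite{gaisser01}. For general $\nu$, each term of $g$ is convex and decreasing in each of $x,x',\dots$ If the mean of $x$ under $\nu/b$ is at most $\bar x$, Jensen's inequality gives
\begin{equation}
\label{jensen}
g(z)\ge\sum_{n=1}^4\frac{b^{n-1}z}{n+z}\prod_{j=1}^{n-1}\frac{n-j}{n-j+z\bar x^j}.
\end{equation}

To pass to muons, let $m_j=\int y^jdn_{\pi\mu}$, $y_1=m_\gamma/m_{\gamma-1}$, and $y_2=m_{\gamma+1}/m_\gamma$. For $\gamma=2.7$ and $y$ uniform on $(0.573,1)$, $y_1=0.8188$ and $y_2=0.8363$. Equation \ref{standard}, with the unrounded $B_\pi=1/(\beta y_1)=1.06$, evaluates $g_I$ at $y=y_1$. Since $g(zy)/y$ is convex in $y$, the ratio of the exact pion term to the interpolated one is at least
$$g(z)\left(\frac{1}{\beta z}+\frac{y_1}{y_2}\right),\qquad z=\frac{y_2\epsilon_\pi}{E_\mu\cos\theta}.$$

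Table \ref{tab1} shows the result for the illustrative value $\bar x=1/2$. The exact pion term exceeds the interpolation by more than 5\% at $E_\mu\cos\theta=64$ GeV, about the value of $E_\mu\cos\theta^*$ for horizontal muons of 600 GeV. The excess depends on angle at fixed energy, so a fitted normalization and spectral index can center it but cannot remove it. The series of \cite{gaisser01} recovers only part of it: at $z=2$ it gives $g=0.713$.

\begin{table}[!h]\begin{center}
\begin{tabular}{|lccccc|}
\hline
$z$ & 0.2 & 0.5 & 1 & 1.5 & 2\\
$g_I$ & 0.1871 & 0.3652 & 0.5350 & 0.6332 & 0.6971\\
$g$, at least & 0.1915 & 0.3818 & 0.5676 & 0.6746 & 0.7427\\
$E_\mu\cos\theta$, GeV & 481 & 192 & 96 & 64 & 48\\
muon excess, at least & 1.9\% & 3.7\% & 4.9\% & 5.1\% & 4.9\%\\
\hline
\end{tabular}
\caption{\label{tab1}Error of the standard interpolation for pions in a flat isothermal atmosphere, from Equation \ref{jensen} with $b=1/4$ and $\bar x=1/2$.}
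\end{center}\end{table}

Equation \ref{flux} is the spectrum at production. Muon energy losses and decay can be applied to it as in \cite{chirkin}, or with the exact treatment of scale-invariant radiative losses described in \cite{meighen}. The error of that separate step is not bounded here.

\section{Uncertainties in the flux formula}
\label{unc}

Consider any profile with $-d\le\delta\le1$, where $0\le d<1$. The upper limit says only that the density does not decrease downward. Let $\hat\delta(X)$ be the supremum of $|\delta|$ over depths up to $X$, and define
\begin{equation}
\label{eta}
\eta_n=\frac{\langle\hat\delta(X_n)\rangle}{e}\left[\frac{1}{n-d}+\psi(n)-\psi(n-d)\right],\qquad\eta=\sup_{n\ge2}\eta_n.
\end{equation}

\subsection{Correlation between flights.}
Fix a history, i.e., a sequence of hadron types and energies, with decay rates $a_1,a_2,\dots$ Put $T_n=\sum_{k<n}a_k\ell_k$ and $\varphi=1-e^{-a_n\ell_n}$, and let $C_n$ be the covariance of $e^{-T_n}$ and $\varphi$. Clearly $C_1=0$. It is now shown that for $n\ge2$ and any rates
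\begin{equation}
\label{cov}
|C_n|\le\eta_nP_n,\qquad\mbox{and}\quad C_n\ge0\quad\mbox{if}\quad d=0.
\end{equation}
The case $a_n=0$ is trivial, so let $a_n>0$.

At fixed $X_n$ the earlier flights are independent of $\ell_n$. Let $f(X)$ be the mean of $e^{-T_n}$ at $X_n=X$, and let $\tilde X$ have the distribution of $X_n$ reweighted by $\varphi/P_n$. Then
\begin{equation}
\label{cf}
C_n=P_n\left[\langle f(\tilde X)\rangle-\langle f(X_n)\rangle\right].
\end{equation}
The variables $u_1,\dots,u_{n-1}$ are independent of $X_n$. When they are held fixed, Equation \ref{gap} gives $|\partial T_n/\partial\ln X_n|\le\hat\delta(X_n)T_n$. Since $Te^{-T}\le1/e$,
\begin{equation}
\label{lip}
|Xf'(X)|\le\hat\delta(X)/e.
\end{equation}
If $d=0$, then $T_n$ does not decrease with $X_n$, and $f'\le0$.

It remains to locate $\tilde X$. Write $Y\preceq Y'$ if ${\rm Prob}(Y>x)\le{\rm Prob}(Y'>x)$ for all $x$. The step $X_{n+1}-X_n$ is independent of $X_n$. At a fixed step, $\ell_n$ does not increase with $X_n$, because the density does not decrease. The reweighting thus favors small depths, and $\tilde X\preceq X_n$.

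For the opposite bound use $X=X_{n+1}$ and $u=u_n$. Their reweighted density is proportional to
$$X^ne^{-X}e^{-nu}\varphi=\left[X^{n-d}e^{-X}\right]\left[ue^{-(n-d)u}\right]r(X,u),\qquad r=\frac{\varphi X^de^{-du}}{u}.$$
From $\ell_n=u\int_0^1\sigma(Xe^{-ut})\,dt$ and $\delta\ge-d$ it follows that
$$\frac{\partial\ln\ell_n}{\partial\ln X}\ge-d,\qquad\frac{\partial\ln\ell_n}{\partial u}\le\frac1u+d.$$
The same inequalities hold for $\varphi$, because $0\le d\ln\varphi/d\ln\ell_n\le1$. Hence $r$ is non-decreasing in $X$ and in $-u$, and so is the indicator of the event $Xe^{-u}>x$.

By Harris' inequality \cite{harris}, two functions of independent variables that are non-decreasing in each variable have non-negative covariance. Therefore $Y\preceq\tilde X$, where $Y=Xe^{-u}$ is drawn from the two bracketed densities alone.

Under those densities $X$ has the distribution $\Gamma_{n+1-d}$, and $u=u'+u''$ is a sum of two independent exponential variables of rate $n-d$. The standard beta--gamma identity says that a $\Gamma_{p+p'}$ variable times an independent ${\rm Beta}(p,p')$ variable has the distribution $\Gamma_p$. Since $e^{-u'}$ is ${\rm Beta}(n-d,1)$, the product $Xe^{-u'}$ is $\Gamma_{n-d}$. So is $X_n$ times an independent ${\rm Beta}(n-d,d)$ variable, taken equal to 1 if $d=0$. Thus $Y$ is distributed as $X_nV$, with $V\le1$ independent of $X_n$ and
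$$\av{-\ln V}=\frac{1}{n-d}+\psi(n)-\psi(n-d).$$

Let $G$ and $\tilde G$ be the distribution functions of $X_n$ and $\tilde X$. The two orderings give $0\le\tilde G(x)-G(x)\le{\rm Prob}(X_nV\le x<X_n)$. By Equation \ref{cf}, $C_n/P_n=-\int f'(\tilde G-G)\,dx$, which is non-negative if $d=0$. By Equation \ref{lip},
$$\frac{|C_n|}{P_n}\le\av{\int_{X_nV}^{X_n}\frac{\hat\delta(x)}{e\,x}\,dx}\le\frac{\langle\hat\delta(X_n)\rangle\av{-\ln V}}{e}=\eta_n.$$
This proves Equation \ref{cov}.

\subsection{Sum over histories.}
A history of $n$ flights enters $D$ with the weight $W=\av{e^{-T_n}}P_n+C_n$, and enters $D^*$ with the weight $W^*=S_1\cdots S_{n-1}P_n$. Iterating $\av{e^{-T_{k+1}}}=\av{e^{-T_k}}S_k-C_k$ gives
$$W-W^*=C_n-P_n\sum_{k=2}^{n-1}C_k\,S_{k+1}\cdots S_{n-1}.$$
The sum $\sum_kP_kS_{k+1}\cdots S_{n-1}$ telescopes to at most 1. The second term is therefore at most $\eta P_n$ in size, and it is absent for $n=2$. Summing over histories with the non-negative weights supplied by $B$ and $q$, and writing $U_n=P_nB^{n-1}q$, one obtains
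\begin{equation}
\label{bound}
|D-D^*|\le\sum_{n\ge2}\eta_nU_n+\eta\sum_{n\ge3}U_n.
\end{equation}
For $d=0$ the two terms have definite signs:
\begin{equation}
\label{bound0}
-\eta\sum_{n\ge3}U_n\le D-D^*\le\sum_{n\ge2}\eta_nU_n.
\end{equation}
These bounds hold for each meson type and energy. Neither scaling nor a power-law spectrum has been used, and transitions between all hadron types in collisions are allowed.

The mean of $\varphi$ at fixed starting depth does not increase with that depth, and $X_n\ge X_1$, so $P_n\le P_1$. Whenever $Bq\le bq$ with $b<1$, as in Section \ref{muon},
\begin{equation}
\label{rel}
U_n\le b^{n-1}P_1q\le b^{n-1}D^*.
\end{equation}
The bounds then become relative errors, uniform in energy. Also, stopping Equation \ref{main} after $N$ terms omits a fraction of at most $b^N/(1-b)$.

\subsection{Bounds for two atmospheres.}
Let $X_v(h)$ be the vertical depth and $\delta_v(h)$ the value of $\delta$ along the vertical. On an inclined line $X=\int dX_v/\chi$, and
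$$1-\delta=(1-\delta_v)Q,\qquad Q=\chi X/X_v\le1.$$
The function $\chi^2(h)=1-R^2\sin^2\theta/(R+h)^2$ is concave, non-negative at $h=0$, and has slope at most $2/R$. For $h'>h$, the value $\chi^2(h')$ is therefore at most $\chi^2(h)h'/h$, and at most $\chi^2(h)+2(h'-h)/R$. Let $H'$ be the mean height of the overlying air above $h$, which cannot exceed the largest pressure scale height above $h$. Jensen's inequality gives
\begin{equation}
\label{Q}
Q\ge\left(1+H'/h\right)^{-1/2},\qquad X/X_v\ge\left(\chi^2+2H'/R\right)^{-1/2}.
\end{equation}
In the rest of this section $L=120$ g/cm$^2$.

In the isothermal atmosphere $d=0$, $\delta_v=0$, and $H'=H$, so $\delta\le1/(1+2h/H)$. If $\sigma\le10$, Equation \ref{dsig} gives $\delta\le0.101$. Otherwise $h/H=\ln(\rho_0\sigma/X)>\ln(108/X)$, and $\delta\le1/[1+2\ln(108/X)]$ for $X<108$. This function is first concave and then convex. The line $0.101+0.009X$ lies above its tangent at $X=4$ and exceeds 1 at $X=108$, so it bounds $\hat\delta$ everywhere. For every $\theta$, therefore,
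$$\eta_n\le\frac{0.101+0.009\,n}{e\,n},$$
$$-\frac{0.022\,b^2}{1-b}\le\frac{D-D^*}{D^*}\le\frac1e\left[0.101(\beta-1)+\frac{0.009\,b}{1-b}\right].$$
For $\cos\theta\ge0.3$ one may use instead $\hat\delta\le\omega/\cos^2\theta\le0.0112$.

The US standard atmosphere \cite{us76} is taken with constant gravity and continued isothermally above 86 km. Then $\delta_v=-(dT/dh)/(34.16\ {\rm K/km})$, and the temperature gradients range from $-6.5$ to $2.8$ K/km. Since $\delta\ge\delta_v$, one has $d=0.082$. Equation \ref{Q} bounds $\delta$ from above in three layers:
\begin{itemize}
\item Above 51 km, $\delta_v\le0.082$ and $H'\le7.93$ km, so $\delta\le0.15$.
\item Between 11 and 51 km, $\delta_v\le0$ and $H'\le7.93$ km, so $\delta\le0.24$.
\item Below 11 km, $\delta_v\le0.191$, $H'\le8.44$ km, and the vertical depth exceeds 230 g/cm$^2$. If $X\le9$, then $\chi^2+0.0027\ge0.045$, so $Q\ge0.969$ and $\delta\le0.22$.
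\end{itemize}
Hence $\langle\hat\delta(X_n)\rangle\le0.24+0.76\,e^{-9}\sum_{j<n}9^j/j!$. This gives $\eta_2\le0.052$ and $\eta_n\le0.034$ for $n\ge3$, and for every $\theta$
$$\frac{|D-D^*|}{D^*}\le0.052\,b+\frac{0.086\,b^2}{1-b}.$$

The condition $\lambda_\pi\ge\Lambda_N$ is marginal in nature. If it fails, the diagonal part of $B$ is negative. The estimate of $W-W^*$ is unaffected, so Equation \ref{bound} holds with that part replaced by its absolute value in $U_n$. For $\lambda_\pi=110$ g/cm$^2$ this raises $b$ to 0.432, and the isothermal bound for pions becomes 2.2\% of the leading term $P_1q$.

\section{Muon and electron neutrino spectra}

Neutrino spectra follow from the same $D^*$ by changing the decay distribution in Equation \ref{flux}. For $M\rightarrow\mu\nu_\mu$ with branching ratio ${\rm Br}_M$ and $r_M=m_\mu^2/m_M^2$,
$$\frac{dN_{\nu_\mu}}{dE}=\frac{N_0(E)}{1-Z_{NN}}\sum_M\frac{Z_{NM}{\rm Br}_M}{1-r_M}\int\limits_0^{1-r_M}y^{\gamma-1}g_M\!\left(\frac{y\epsilon_M}{E}\right)dy.$$
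For $\nu_e$ one uses the three-body distributions of $K^\pm$ and $K_L$ given in \cite{lipari}. All decay distributions are non-negative, so a relative bound on $D$ that is uniform in energy holds unchanged for each lepton spectrum. Neutrinos from muon decay, which were part of the $\nu_e$ fit in \cite{chirkin}, must be added separately.

\section{Results and Conclusions}

The interpolation formula with a single $\cos\theta^*$ was replaced with Equation \ref{main}, which keeps meson regeneration with energy degradation, the curvature of the Earth, and the temperature profile. Its error was bounded for arbitrary primary and production spectra. Table \ref{tab2} gives the bounds for the scaling model of Section \ref{muon}. They hold at all energies, for muons at production and for neutrinos from meson decay. In the same model the standard interpolation can be off by more than 5\% even in a flat isothermal atmosphere.

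\begin{table}[!h]\begin{center}
\begin{tabular}{|llcc|}
\hline
atmosphere & zenith angles & from $\pi$ ($b=1/4$) & from $K$ ($b=1/3$)\\
flat isothermal & $\theta<90^\circ$ & exact & exact\\
spherical isothermal & $\cos\theta\ge0.3$ & $-0.02\%$ to $+0.07\%$ & $-0.04\%$ to $+0.09\%$\\
spherical isothermal & $0^\circ$--$90^\circ$ & $-0.19\%$ to $+0.68\%$ & $-0.37\%$ to $+0.97\%$\\
spherical US standard & $0^\circ$--$90^\circ$ & $\pm2.1\%$ & $\pm3.2\%$\\
\hline
\end{tabular}
\caption{\label{tab2}Proved limits on $(D-D^*)/D^*$, with $P_n$ from Equation \ref{sn} and $\lambda_M\ge\Lambda_N=120$ g/cm$^2$.}
\end{center}\end{table}

These limits concern the solution of Equation \ref{cascade}. They do not reduce the uncertainty of the primary spectrum or of hadron production, and numerical solvers \cite{mceq} include decay chains omitted here. A comparison with simulation and with data remains to be made.

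\begin{thebibliography}{99}
\bibitem{gaisser} T.~K.~Gaisser, {\it Cosmic Rays and Particle Physics}, Cambridge University Press (1990).
\bibitem{lipari} P.~Lipari, Astropart.\ Phys.\ 1 (1993) 195.
\bibitem{volkova} L.~V.~Volkova, Lebedev Physical Institute report (1969), as cited in \cite{chirkin}.
\bibitem{chirkin} D.~Chirkin, arXiv:hep-ph/0407078.
\bibitem{guan} M.~Guan et al., arXiv:1509.06176.
\bibitem{verpoest} S.~Verpoest, D.~Soldin, and P.~Desiati, arXiv:2405.08926.
\bibitem{tig} M.~Thunman, G.~Ingelman, and P.~Gondolo, Astropart.\ Phys.\ 5 (1996) 309, arXiv:hep-ph/9505417.
\bibitem{mceq} A.~Fedynitch, R.~Engel, T.~K.~Gaisser, F.~Riehn, and T.~Stanev, EPJ Web Conf.\ 99 (2015) 08001, arXiv:1503.00544.
\bibitem{precision} T.~K.~Gaisser, D.~Soldin, A.~Crossman, and A.~Fedynitch, PoS(ICRC2019)893, arXiv:1910.08676.
\bibitem{gaisser01} T.~K.~Gaisser, arXiv:astro-ph/0104327.
\bibitem{kochanov} A.~A.~Kochanov, T.~S.~Sinegovskaya, and S.~I.~Sinegovsky, arXiv:0803.2943.
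\bibitem{zr} G.~T.~Zatsepin and I.~L.~Rozental, Dokl.\ Akad.\ Nauk SSSR 99 (1954) 369.
\bibitem{jensen} A.~Jensen, Skand.\ Aktuarietidskr.\ 36 (1953) 87.
\bibitem{renyi} A.~R\'enyi, Acta Math.\ Acad.\ Sci.\ Hungar.\ 4 (1953) 191.
\bibitem{kbs} S.~I.~Klimushin, E.~V.~Bugaev, and I.~A.~Sokalski, arXiv:hep-ph/0012032, Appendix A.
\bibitem{meighen} S.~A.~Meighen-Berger, arXiv:2609.40188.
\bibitem{harris} T.~E.~Harris, Proc.\ Cambridge Philos.\ Soc.\ 56 (1960) 13; J.~D.~Esary, F.~Proschan, and D.~W.~Walkup, Ann.\ Math.\ Statist.\ 38 (1967) 1466.
\bibitem{us76} {\it U.S. Standard Atmosphere, 1976}, NOAA, NASA, and USAF, Washington (1976).
\end{thebibliography}

\end{document}
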